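\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\F}{\mathbb F}

\title{A short proof of the square-root bound for\\
MDS and near-MDS algebraic geometry codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duan and Han bounded the length of MDS and near-MDS algebraic geometry codes
of genus $g$ over $\F_q$ in three ranges of the dimension, reaching
$20(g-1)\sqrt q$ in the last. We give a short proof of all their three-range
bounds, with the same or better constants and ranges. We split the evaluation
points into two halves and count the divisor classes spanned by each half. The
expander mixing lemma shows both that these two sets of classes grow quickly
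and that they cannot both be large. The proof works for every Singleton defect
up to $g-2$. A few more lines improve the exponent in the middle range: an MDS
code of dimension $2g\le k\le n/2$ has length $n\le16g\,q^{1/2+1/(2(k-g))}$.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral curve of genus $g$ over
$\F_q$. All divisors are defined over $\F_q$. Let $A$ be a set of $n$ rational
points of $X$, let $D$ be their sum, and let $G$ be a divisor whose support is
disjoint from $A$. The algebraic geometry code $C=C_{\mathcal L}(D,G)$ is the
image of the Riemann--Roch space $L(G)$ under evaluation at the points of $A$.
Write $k$ for its dimension, $d$ for its minimum distance, and
\[
\delta=n+1-k-d\ge0
\]
for its Singleton defect. The code is \emph{MDS} if $\delta=0$, and
\emph{near-MDS} (NMDS) if both it and its dual have defect $1$.

\paragraph{Known results.}
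For MDS codes of genus two with $3\le k\le n-3$, Chen \cite{Chen} proved
$n\le 2q/3+O(\sqrt q)$. For MDS codes of any fixed positive genus, Chen, Hu and
Ma \cite{CHM} proved $n\le(\frac12+o(1))q$ when $k$ and $n-k$ grow faster than
$\log q$. The best bounds known to us are those of Duan and Han.

\begin{theoremA}[{\cite[Theorems 1.1 and 1.3]{DH}}]
Suppose that $C$ is MDS and $g\ge2$, or that $C$ is NMDS and $g\ge3$. Suppose
that $g+2\le k\le n/2$, and put
$\Lambda=\delta+2(g+3+\delta)\ln q+4\ln\bigl(16\binom{2g-2}{g-1-\delta}\bigr)$.
Then
\[
n\le
\begin{cases}
65g\,q^{(g+1+\delta)/(k+\delta)} & \text{if } k<2g-\delta,\\
33g\,q^{(g+1+\delta)/(2g)} & \text{if } 2g-\delta\le k<\Lambda,\\
20(g-1)\sqrt q & \text{if } k\ge\Lambda.
\end{cases}
\]
\end{theoremA}

The order $\sqrt q$ is optimal, by the constructions of Hu and Ma \cite{HM} for
MDS codes and of \cite{DH} for NMDS codes.

The only earlier proof of Theorem~A that we know is the original one. It counts
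the representations of a divisor class by distinct evaluation points, and uses
two separate methods. The first two ranges need a bound for the moments, up to
order $2g$, of the character sums over $A$, a correction for repeated points,
and shortening \cite[Lemma~3.2, Proposition~4.1, Lemma~2.7]{DH}. The third
range needs a division of the characters into large and small ones, a
Gram-matrix inequality, and a Cauchy estimate for elementary symmetric
functions \cite[Lemmas~3.4 and~3.5]{DH}. Both methods use close estimates for
the coefficients of the zeta function \cite[Lemma~3.3]{DH}.

\paragraph{What is new.}
We give a proof that needs none of these steps. We count divisor classes rather
than representations, so keeping the points distinct is immediate and no
character sum over $A$ has to be estimated. The only external inputs are
Riemann--Roch and Weil's Riemann hypothesis, which \cite{DH} also uses. The
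argument bounds the minimum distance, for any defect $\delta\le g-2$ and with no
hypothesis on the dual code.

\begin{theorem}\label{main}
Suppose that $g<k<n-g$ and $\delta\le g-2$. Put $m=k+\delta$ and
$u=\min\{m,2g\}$.
\begin{itemize}
\item[\textup{(a)}] We have $d\le 2g\,\bigl(16^g q^{g+1+\delta}\bigr)^{1/u}$.
\item[\textup{(b)}] If $m\ge 1+g\log_2q$, then $d<10(g-1)\sqrt q$.
\end{itemize}
\end{theorem}

\begin{proof}[Theorem~\ref{main} implies Theorem~A]
The hypotheses of Theorem~A imply those of Theorem~\ref{main}, and also
$d\ge n-k\ge n/2$. So (a) gives $n\le4g\cdot16^{g/u}q^{(g+1+\delta)/u}$. In the
first range $u=k+\delta>g$, and we get the bound with $64$ in place of $65$. In
the second range $u=2g$, and we get it with $16$ in place of $33$. Finally
$\Lambda>1+2g\ln q>1+g\log_2q$, so (b) gives the third bound.
\end{proof}

The same inequalities improve the exponent in the second range whenever $m>2g$.

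\begin{theorem}\label{extra}
Under the hypotheses of Theorem~\ref{main}, if $m\ge2g$ then
\[
d\le 8g\,q^{\frac12+\frac{1+\delta}{2(m-g)}}.
\]
\end{theorem}

Thus an MDS code of genus $g\ge2$ with $k\le n/2$ has
$n\le16g\,q^{1/2+\varepsilon}$ as soon as $k\ge\max\{2g,\,g+1/(2\varepsilon)\}$,
a threshold that does not depend on $q$. We do not treat the case
$\delta=g-1$, which includes the separate result on genus-two NMDS codes in
\cite[Proposition~1.6]{DH}.

\paragraph{Sources of the ideas.}
The translation into divisor classes is classical; see \cite{Mun} and
\cite[Proposition~5]{CHM}. Letting the residual divisor range over all
effective divisors of degree $g-1-\delta$, and controlling these by an
$L$-function, is the idea of Duan and Han \cite{DH}. Lemma~\ref{mix} is the
expander mixing lemma \cite{AC} for a Cayley graph on the Jacobian; closely
related graphs are studied in \cite{FFKW}. Using that lemma to force a sumset
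to grow is a method from sum-product theory \cite{Sol,Vu}; see also \cite{Cil}.
Growing two sets until an edge joins them is the usual way to bound the
diameter of an expander. Lemma~\ref{start} is the textbook construction of
non-special divisors \cite[\S1.6]{Sti}, and is the easiest case of the count in
\cite[Lemma~3.2]{DH}.

\section{Two lemmas}

Assume $g\ge2$ and fix a rational point $P_0$. Let $J$ be the group of divisor
classes of degree zero, and let $h=|J|$. For any divisor $R$, write $[R]\in J$
for the class of $R-(\deg R)P_0$. We use Weil's theorems in the following form;
see \cite[Chapter~5]{Sti} and \cite[Chapter~9]{Ros}. First,
\[
\bigl|\#X(\F_{q^j})-q^j-1\bigr|\le2g\,q^{j/2}\quad(j\ge1),
\qquad h\le(\sqrt q+1)^{2g}.
\]
Second, for every nontrivial character $\chi$ of $J$,
\begin{equation}\label{weil}
\sum_{H\ge0}\chi([H])\,z^{\deg H}=\prod_{\nu=1}^{2g-2}(1-\alpha_\nu z)
\qquad\text{with all }|\alpha_\nu|=\sqrt q,
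\end{equation}
where $H$ runs over the effective divisors.

For $1\le j\le g-1$, let $a_j$ be the number of effective divisors of degree
$j$, and put
\[
T_j=\binom{2g-2}{j}q^{j/2},\qquad M_j=\frac{hT_j}{a_j}.
\]
In particular $a_1=\#X(\F_q)$ and $T_1=2(g-1)\sqrt q$.

\begin{lemma}\label{mix}
For $S,S'\subseteq J$, let $E_j(S,S')$ be the number of pairs $(x,H)$ such that
$x\in S$, $H$ is an effective divisor of degree $j$, and $x+[H]\in S'$. Then
\[
\Bigl|E_j(S,S')-\frac{a_j}{h}|S||S'|\Bigr|\le T_j\sqrt{|S||S'|}.
\]
\end{lemma}

\begin{proof}
Put $\widehat S(\chi)=\sum_{x\in S}\chi(x)$. By orthogonality of characters,
\[
E_j(S,S')=\frac1h\sum_\chi\widehat S(\chi)\,\overline{\widehat{S'}(\chi)}
\sum_{H\ge0,\ \deg H=j}\chi([H]).
\]
The trivial character contributes $a_j|S||S'|/h$. For the other characters the
inner sum has modulus at most $T_j$, by \eqref{weil}. Now apply Cauchy--Schwarz
and Parseval's identity $\sum_\chi|\widehat S(\chi)|^2=h|S|$.
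\end{proof}

For a set $Y$ of rational points, define
\[
\Sigma_r(Y)=\{[B]: B\text{ is a sum of $r$ distinct points of }Y\}\subseteq J,
\qquad \Sigma_0(Y)=\{0\}.
\]

\begin{lemma}\label{start}
If $r\ge1$, $t\ge8g^2$ and $|Y|\ge t+r-1$, then
$|\Sigma_r(Y)|\ge\frac{3g}4\,(t/g)^{\min\{r,g\}}$.
\end{lemma}

\begin{proof}
If $r>g$, fix $r-g$ of the summands and remove them from $Y$. So we may assume
$r\le g$.

Let $K$ be a canonical divisor. We choose distinct points $P_1,\dots,P_r\in Y$
in turn, keeping $\ell(K-P_1-\dots-P_i)=g-i$. After $i<r$ steps this dimension
is positive, so there is an effective canonical divisor
$K'\ge P_1+\dots+P_i$. Any point of $Y$ outside the support of $K'$ is new and
lowers the dimension by one. As $\deg K'=2g-2$, each step offers at least
$t-2g$ choices.

By Riemann--Roch, $\ell(P_1+\dots+P_r)=1$, so $P_1+\dots+P_r$ is the only
effective divisor in its class. Each class therefore arises at most
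$r!\le g^{r-1}$ times, and Bernoulli's inequality gives
\[
|\Sigma_r(Y)|\ge\frac{(t-2g)^r}{g^{r-1}}
\ge g\Bigl(\frac tg\Bigr)^r\Bigl(1-\frac{2gr}{t}\Bigr)
\ge\frac{3g}4\Bigl(\frac tg\Bigr)^r.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Reductions}

We have $k=\ell(G)-\ell(G-D)$. If $\deg G\ge n$, then $\ell(G)\ge\deg G+1-g$
and $\ell(G-D)\le\deg G-n+1$ give $k\ge n-g$, which is excluded. So $\deg G<n$,
evaluation is injective, and $\ell(G)=k>g=\ell(K)$. This forces $\ell(K-G)=0$,
and Riemann--Roch gives
\[
\deg G=k+g-1=m+e,\qquad\text{where } e=g-1-\delta\ge1.
\]

If $\sqrt q<3g$, then $d\le n-1\le q+2g\sqrt q<5g\sqrt q$, which implies all
the bounds in Theorems~\ref{main} and~\ref{extra}. So we assume $\sqrt q\ge3g$.
Then $h\le q^g\bigl(1+\frac1{3g}\bigr)^{2g}\le q^g\exp(2/3)<2q^g$.

\subsection*{The two halves}

Put $t=d/2$, $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$. Since
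$n=m+d-1\ge m+2\lceil t\rceil-2$, there are disjoint sets $A_1,A_2\subseteq A$
with $|A_i|\ge t+m_i-1$. Let
\[
S_i=\Sigma_{m_i}(A_i)\qquad(i=1,2).
\]
We apply Lemma~\ref{mix} twice.

\medskip\noindent\emph{The two sets cannot both be large.}
Let $1\le j\le e$. We claim that $E_j(S_1,[G]-S_2)=0$. Otherwise
\[
G\sim B_1+B_2+H+(e-j)P_0,
\]
where $B_i$ is a sum of $m_i$ distinct points of $A_i$ and $H$ is effective of
degree $j$. Some nonzero function in $L(G)$ then vanishes at $m$ distinct
points of $A$. It gives a nonzero codeword of weight at most $n-m=d-1$, which
is impossible. Hence Lemma~\ref{mix} gives
\begin{equation}\label{upper}
\sqrt{|S_1||S_2|}\le M_j\qquad(1\le j\le e).
\end{equation}

\noindent\emph{Each set grows.}
Fix $i$, write $s_r=|\Sigma_r(A_i)|$, and let $0\le r<m_i$. Each
$x\in\Sigma_r(A_i)$ is represented by a sum of $r$ distinct points of $A_i$.
At least $t$ points $P\in A_i$ do not occur in that sum, and each of them has
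$x+[P]\in\Sigma_{r+1}(A_i)$. Hence Lemma~\ref{mix} gives
\[
t\,s_r\le E_1\bigl(\Sigma_r(A_i),\Sigma_{r+1}(A_i)\bigr)
\le\frac{a_1}{h}s_rs_{r+1}+T_1\sqrt{s_rs_{r+1}}.
\]
Dividing by $T_1s_r$, we obtain
\begin{equation}\label{grow}
\frac t{T_1}\le\frac{s_{r+1}}{M_1}+\sqrt{\frac{s_{r+1}}{s_r}}
\qquad(0\le r<m_i).
\end{equation}

\subsection*{Proof of (b)}

Suppose that $d\ge10(g-1)\sqrt q=5T_1$. Then the left side of \eqref{grow} is
at least $5/2$. Also $M_1\le h/5$, because $a_1\ge n\ge d$.

By \eqref{upper} with $j=1$, we can choose $i$ so that $s_{m_i}=|S_i|\le M_1$.
Then \eqref{grow} gives $s_{m_i-1}\le\frac49s_{m_i}\le M_1/2$. Moreover,
whenever $s_{r+1}\le M_1/2$, it gives $s_r\le s_{r+1}/4$. Descending to $s_0=1$,
we find $4^{m_i-1}\le M_1/2$. Therefore
\[
2^m\le2^{2m_i+1}\le4M_1<h<2q^g,
\]
that is, $m<1+g\log_2q$. This proves (b).\qed

\subsection*{Proof of (a)}

Send each point of $X(\F_{q^e})$ to the sum of its first $e$ Frobenius
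iterates. The result is an effective divisor of degree $e$ containing that
point, so the map is at most $e$-to-one. Hence
$a_e\ge(q^e-2gq^{e/2})/e\ge q^e/(3g)$. Together with $h<2q^g$ and
$\binom{2g-2}{e}\le2^{2g-3}$, this gives
\begin{equation}\label{Me}
M_e\le\frac{3g}4\,4^gq^{g-e/2}=\frac{3g}4\,4^gq^{(g+1+\delta)/2}.
\end{equation}

The bound in (a) is at least $8g\sqrt q$, so we may assume
$t\ge4g\sqrt q\ge8g^2$. Then Lemma~\ref{start} applies to $S_1$ and $S_2$.
Since $\min\{m_1,g\}+\min\{m_2,g\}=u$, it combines with \eqref{upper} and
\eqref{Me} to give
\[
\Bigl(\frac{3g}4\Bigr)^2\Bigl(\frac tg\Bigr)^u\le|S_1||S_2|\le M_e^2
\le\Bigl(\frac{3g}4\Bigr)^2 16^gq^{g+1+\delta}.
\]
As $t=d/2$, this is (a).\qed

\medskip
The proof of Theorem~\ref{main}, and so of Theorem~A, is complete.

\section{A better exponent: proof of Theorem \ref{extra}}

Keep the reductions and notation of Section~\ref{proof}, and put
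$\lambda=d/(8g\sqrt q)=t/(4g\sqrt q)$. We must show that
$\lambda^{m-g}\le q^{(1+\delta)/2}$, so we may assume $\lambda>1$.

Since $t/T_1\ge2\lambda$, one of the two terms on the right of \eqref{grow} is
at least $\lambda$. Thus $s_{r+1}\ge\min\{\lambda M_1,\lambda^2s_r\}$. We have
$m_i\ge g$, and Lemma~\ref{start} gives $s_g\ge\frac{3g}4(4\lambda\sqrt q)^g$.
By induction,
\[
|S_i|\ge\min\{\lambda M_1,b_i\},\qquad\text{where }
b_i=\frac{3g}4(4\sqrt q)^g\lambda^{2m_i-g}.
\]
Note that $b_1\le b_2\le\lambda^2b_1$. If $b_2>\lambda M_1$, then
$|S_2|\ge\lambda M_1$ and $|S_1|>M_1/\lambda$, contradicting \eqref{upper} with
$j=1$. So $b_1\le b_2\le\lambda M_1$, and $|S_i|\ge b_i$ for both $i$. Now
\eqref{upper} with $j=e$ and \eqref{Me} give
\[
\frac{3g}4(4\sqrt q)^g\lambda^{m-g}=\sqrt{b_1b_2}\le M_e
\le\frac{3g}4\,4^gq^{(g+1+\delta)/2}.
\]
Hence $\lambda^{m-g}\le q^{(1+\delta)/2}$, as required.\qed

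\end{document}
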